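\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Singular values of semigroup differences]
{A short proof of the singular value bound for differences of Schr\"odinger semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{singular values, spectral shift function, Wegner estimate}
\subjclass[2020]{35J10, 81Q10}

\begin{abstract}
We consider two magnetic Schr\"odinger operators whose potentials agree outside a compact set.
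Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c showed that the singular values of the
difference of their semigroups are $O(e^{-cn^{1/d}})$. We give a short proof, with explicit
constants, which uses neither path integrals nor Dirichlet decoupling. The difference splits into
two terms whose singular vectors are localized in space by Gronwall's inequality, and in energy by
Jensen's inequality. A Hilbert--Schmidt norm then counts them.

We also include short derivations of the resulting bounds on the spectral shift function and of the
Wegner estimate for alloy type models.
\end{abstract}

\maketitle

\section{Introduction and Results}

This paper concerns the effect of a compactly supported perturbation on a Schr\"odinger semigroup.
The main theorem of Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c
\cite[Theorem~1]{HKNSV} says that the singular values of the semigroup difference decay almost
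exponentially. Their bounds on the spectral shift function (SSF) and on the density of states all
rest on it. Our purpose is to give a simpler proof of this theorem.

\medskip

Let $A\in L^2_\loc(\RR^d;\RR^d)$ and $\nabla_A=\nabla-iA$. We write $H_A$ for the operator in
$L^2(\RR^d)$ defined by the form $\|\nabla_Af\|^2$ with core $C_c^\infty(\RR^d)$. Call a real
potential \emph{admissible} if its positive part is in $L^1_\loc(\RR^d)$ and its negative part is in
the Kato class. Let $V$ and $u\not\equiv0$ be admissible, and let $\Sigma=\supp u$ be compact.
For an arbitrary open set $\Omega\subset\RR^d$, define
\[
H_1=(-i\nabla-A)^2+V,\qquad H_2=H_1+u
\]
in $L^2(\Omega)$ by their forms, with core $C_c^\infty(\Omega)$. Thus the whole space and the
Dirichlet cubes $\Lambda_l=(-l/2,l/2)^d$ are treated together.

We use the Kato condition only through the existence of a number $b\ge0$ with
\begin{equation}\label{e-form}
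\int(V_-+u_-)|f|^2\le\tfrac12\|\nabla f\|^2+b\|f\|^2\qquad\text{for all }f\in H^1(\RR^d).
\end{equation}
Any $b>0$ with $\|(-\Delta+2b)^{-1}(V_-+u_-)\|_\infty\le1/2$ will do, see \cite[\S1.2]{CFKS}.
Put $V_\eff=e^{-H_1}-e^{-H_2}$ and $D=\diam\Sigma$.

\begin{thm}\label{t-sv}
The operator $V_\eff$ is compact, and its singular values $\mu_1\ge\mu_2\ge\cdots$ satisfy
\begin{equation}\label{e-sv}
\mu_n\le C\,e^{-cn^{1/d}},\qquad\text{where}\quad c=\tfrac1{80},\quad C=16\,e^{\,b+D^2/10}.
\end{equation}
\end{thm}

\noindent
\textbf{Remarks:} i) The constants, which we have not optimized, are independent of $A$, $V_+$,
$\Omega$ and the size of $u_+$. The bound also holds for a hard obstacle, that is, when $H_2$ is the
Dirichlet restriction of $H_1$ to $\Omega\setminus\Sigma$. This needs no regularity of the compact
set $\Sigma$; see the end of \S\ref{s-sv}.

\smallskip\noindent
ii) In \cite{HKNSV}, $C$ is said to depend on the Kato-class norms of $V_-,u_-$ and on
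$\diam\supp u_+$. Here the Kato data enter through $b$. As in Khasminskii's lemma, used there, what
matters is the scale at which the Kato norm becomes small. The set $\supp u_+$ should read
$\supp u$, as it does in the proof given there. Indeed, for $H_1=-\Delta$ and
$u=-\chi_{\{|x|\le R\}}$, the operators $V_\eff$ converge strongly to $(1-e)e^{\Delta}$ as
$R\to\infty$, so their Hilbert--Schmidt norms are unbounded.

\smallskip\noindent
iii) The proof in \cite{HKNSV} introduces a second pair of operators, with Dirichlet conditions on a
ball of $n$-dependent radius, and proves a Weyl-type bound for them. The remainder involves four
semigroups. It is estimated by the Feynman--Kac--It\^o formula in a suitable gauge, H\"older's
inequality, Khasminskii's lemma and L\'evy's inequality. The later proofs known to us follow the same
route: Gruber, Lenz and Veseli\'c \cite{GLV} treat Dirichlet conditions on a facet, and T\"aufer and
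Veseli\'c \cite{TV} compute constants for bounded non-negative potentials.

We count singular vectors instead. The point is that a unit vector of the form $\psi=e^{-H/2}v$ has
mean energy at most $2\log\|v\|$, by Jensen's inequality. Mean energies, unlike exponentials of
operators, can be compared by form inequalities, so \eqref{e-form} removes the potential and the
domain in one step. No auxiliary boundary conditions and no probability are needed. Apart from basic
spectral and form theory, the only input is the diamagnetic inequality for $H_A$, which the earlier
proofs use as well.

\smallskip\noindent
iv) The individual tools are known; our contribution is to combine them. The splitting
\eqref{e-split} is a standard device in trace norm estimates for semigroup differences,
cf.~\cite{DS,DSSC}. Lemma~\ref{l-count} is a magnetic version of the Hilbert--Schmidt count of
orthonormal functions concentrated in phase space. That idea goes back to Landau and Pollak
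\cite{LP}; see Jaming and Powell \cite{JP} and, closest to our version, Malinnikova \cite{Ma}.
Lemma~\ref{l-tail} uses the weighted energy method of Gaffney \cite{Ga} and Davies \cite{Da}.
Jensen's inequality for a spectral measure is familiar from the Peierls inequality.

\medskip

For completeness we also derive the two principal consequences of Theorem~\ref{t-sv}, which are
Theorems~2 and~3 of \cite{HKNSV}. Let $\xi$ be the SSF of the pair $H_1,H_2$ (see \S\ref{s-def}), and set
\[
F_t(x)=\int_0^x\big(e^{ty^{1/d}}-1\big)\,dy,\qquad
K_1=C\sum_{n\ge1}e^{-cn^{1/d}/2},\qquad K_2=(2/c)^d.
\]

\begin{thm}\label{t-ssf}
Let $E\in\RR$.\\
{\rm i)} For $0<t\le c/4$ we have $\int_{-\infty}^EF_t(|\xi(\lambda)|)\,d\lambda\le K_1e^E$.\\
{\rm ii)} If $f$ is bounded and measurable, with compact support in $(-\infty,E]$, then
\[
\int|f(\lambda)\,\xi(\lambda)|\,d\lambda\le K_1e^E+K_2\{\log(1+\|f\|_\infty)\}^d\,\|f\|_1.
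\]
\end{thm}

The passage from singular values to the SSF is due to Combes, Hislop and Nakamura \cite{CHN}, and in
sharp form to Hundertmark and Simon \cite{HS02}. We use their idea of decomposing the perturbation by rank.

\smallskip

Next, consider the alloy type operator
\[
H_\omega=H_A+V_\per+\sum_{k\in\ZZ^d}\omega_k\,u(\cdot-k)
\]
and its Dirichlet restriction $H_\omega^l$ to $\Lambda_l$. Here $V_\per$ is periodic,
$0\le u\in L^1$ has compact support, and the $\omega_k$ are independent with a common compactly
supported law $\nu$. With $a=\min\supp\nu$, the lowest possible potential
$V_\per+a\sum_ku(\cdot-k)$ is taken to be admissible. Let
$s(\nu,\varepsilon)=\sup_x\nu([x-\varepsilon,x+\varepsilon])$.

\begin{thm}\label{t-we}
Suppose $u\ge\kappa\chi_{[-1/2,1/2]^d}$ with $\kappa>0$, and let $E_0\in\RR$. There is a constant
$C_W$ such that, for $E\le E_0$, $0<\varepsilon\le1/2$ and $l\ge1$,
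\[
\EE\big\{\Tr\chi_{[E-\varepsilon,E+\varepsilon]}(H_\omega^l)\big\}
\le C_W\,s(\nu,\varepsilon)\,\big(\log\tfrac1\varepsilon\big)^d\,|\Lambda_l|.
\]
\end{thm}

Our derivation is that of \cite{HKNSV}, with their integration by parts replaced by a level set
argument in the spirit of Stollmann \cite{St}. Combes, Hislop and Klopp \cite{CHK} later removed the
logarithm, under somewhat different hypotheses and by another method.

\smallskip

Section~\ref{s-bounds} contains the proofs of Theorems~\ref{t-sv} and~\ref{t-ssf}. The whole proof of
Theorem~\ref{t-sv} is in \S\ref{s-sv}, which does not depend on \S\ref{s-def}.
Theorem~\ref{t-we} is proved in Section~\ref{s-we}.

\section{Bounds on singular values and the SSF}\label{s-bounds}

\subsection{Definition and properties of the SSF}\label{s-def}
We recall Krein's theorem, see \cite[Chapter~8]{Ya}. Let $X,Y$ be bounded selfadjoint operators with
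$Y-X$ trace class. There is a unique compactly supported $\eta=\eta(\cdot\,;Y,X)\in L^1(\RR)$ such
that $\Tr[g(Y)-g(X)]=\int g'\eta$ for all $g\in C^\infty(\RR)$. It satisfies
\begin{equation}\label{e-krein}
\|\eta\|_1\le\Tr|Y-X|,\qquad\|\eta\|_\infty\le\rank(Y-X).
\end{equation}
By uniqueness, $\eta(\cdot\,;Z,X)=\eta(\cdot\,;Z,Y)+\eta(\cdot\,;Y,X)$.

Theorem~\ref{t-sv} shows that $V_\eff$ is trace class. The SSF of $H_1,H_2$ is then defined by
$\xi(\lambda)=-\eta(e^{-\lambda};e^{-H_2},e^{-H_1})$. For smooth $\rho$ with compactly supported
derivative, the choice $g(x)=\rho(-\log x)$, continued as a constant to $x\le0$, gives
\begin{equation}\label{e-trace}
\Tr[\rho(H_2)-\rho(H_1)]=\int\rho'(\lambda)\,\xi(\lambda)\,d\lambda.
\end{equation}

\subsection{Counting singular vectors}\label{s-sv}
We use the diamagnetic inequality in its two standard forms \cite{Si,HS04}. First,
$|\nabla|f||\le|\nabla_Af|$ almost everywhere for $f$ in the form domain $Q(H_A)$. Second,
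$e^{-tH_A}$ has an integral kernel bounded in modulus by $(4\pi t)^{-d/2}e^{-|x-y|^2/4t}$.

\begin{lem}\label{l-count}
Let $M\subset\RR^d$ have finite measure and let $E>0$. If $\psi_1,\dots,\psi_N\in Q(H_A)$ are
orthonormal, with $\|\nabla_A\psi_k\|^2\le E$ and $\|(1-\chi_M)\psi_k\|\le1/4$ for all $k$, then
$N\le4|M|E^{d/2}$.
\end{lem}

\begin{proof}
Let $t=1/(16E)$. Since $(1-e^{-x})^2\le x$ for $x\ge0$, we have
$\|\psi_k-e^{-tH_A}\psi_k\|\le\sqrt{tE}=1/4$. Hence $\|\chi_Me^{-tH_A}\psi_k\|\ge1/2$. Summing the
squares and using the kernel bound gives
\[
N/4\le\|\chi_Me^{-tH_A}\|_{\rm HS}^2\le|M|\,(8\pi t)^{-d/2}\le|M|E^{d/2}.\qedhere
\]
\end{proof}

For the rest of this subsection we add $b$ to both $H_1$ and $H_2$, which multiplies $V_\eff$ by
$e^{-b}$. Let $h_j$ be the form of $H_j$ and $Q_j$ its domain. Functions on $\Omega$ are extended by
zero. By \eqref{e-form} applied to $|f|$,
\begin{equation}\label{e-lower}
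h_j[f]\ge\tfrac12\|\nabla_Af\|^2\qquad(f\in Q_j).
\end{equation}
For the same reason, the squared form norm of $Q_1$ is equivalent to
$\|\nabla_Af\|^2+\int(1+V_+)|f|^2$, and that of $Q_2$ to this expression plus $\int u_+|f|^2$.
Thus $Q_2\subset Q_1\subset Q(H_A)$. Moreover, if $\phi\ge0$ is a bounded Lipschitz function vanishing
on $\Sigma$, then
\begin{equation}\label{e-local}
\phi g\in Q_2\quad\text{and}\quad h_2(\phi g,v)=h_1(\phi g,v)\qquad(g\in Q_1,\ v\in Q_2).
\end{equation}
For $g\in C_c^\infty(\Omega)$ this follows by mollifying $\phi g$ and using $u\phi=0$. It extends to
$Q_1$ because $g\mapsto\phi g$ is bounded from the first form norm to the second.

Set $S_j=e^{-H_j/2}$ and $T_j=S_j(S_1-S_2)$, so that
\begin{equation}\label{e-split}
V_\eff=S_1^2-S_2^2=T_1+T_2^*.
\end{equation}
Since $0\le e^{-tH_j}\le1$, we have $\|e^{-tH_1}-e^{-tH_2}\|\le1$ for all $t\ge0$.
Let $\Sigma_R=\{x\mid\dist(x,\Sigma)<R\}$.

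\begin{lem}\label{l-tail}
For $R>0$ and $j=1,2$ we have $\|(1-\chi_{\Sigma_R})T_j\|\le2e^{-R^2/4}$.
\end{lem}

\begin{proof}
Let $\|f\|=1$ and put
\[
w(t)=\begin{cases}
(e^{-tH_1}-e^{-tH_2})f,&0\le t\le1/2,\\
e^{-(t-1/2)H_j}\,w(1/2),&1/2<t\le1.
\end{cases}
\]
Then $w$ is continuous in $L^2$, with $w(0)=0$, $w(1)=T_jf$ and $\|w(t)\|\le1$. For
$t\ne0,1/2$ it is differentiable and lies in $Q_1$. Consider the weight
\[
\phi(x)=\sinh\big(\tfrac R2\min\{\dist(x,\Sigma),R\}\big).
\]
It vanishes on $\Sigma$ and satisfies $|\nabla\phi|^2\le\frac{R^2}4(1+\phi^2)$. By
\eqref{e-local}, $\langle\phi^2w,H_iv\rangle=h_1(\phi^2w,v)$ for $v$ in the domain of $H_i$, whether
$i=1$ or $i=2$. Therefore $y(t)=\|\phi w(t)\|^2$ obeys
\[
y'=-2\re h_1(\phi^2w,w)=-2h_1[\phi w]+2\|w\nabla\phi\|^2\le\tfrac{R^2}2(1+y).
\]
The second equality is the product rule, in the form
\[
\overline{\nabla_A(\phi^2w)}\cdot\nabla_Aw
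=\overline{\big(\nabla_A(\phi w)+w\nabla\phi\big)}\cdot\big(\nabla_A(\phi w)-w\nabla\phi\big).
\]
As $y(0)=0$, we obtain $\int(1+\phi^2)|T_jf|^2\le1+y(1)\le e^{R^2/2}$. The claim follows since
$1+\phi^2=\cosh^2(R^2/2)\ge e^{R^2}/4$ outside $\Sigma_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sv}]
Fix $L>0$ and let $\delta=8e^{-L}$. Let $P_j$ be the spectral projection of $T_jT_j^*$ for
$[\delta^2,\infty)$, so that $\|(1-P_j)T_j\|\le\delta$. We bound the rank of $P_j$.

Every unit vector $\psi\in\Ran P_j$ has the form $\psi=T_jf$ with $\|f\|\le1/\delta$: take
$f=T_j^*(T_jT_j^*)^{-1}\psi$, with the inverse formed on $\Ran P_j$. Lemma~\ref{l-tail} with
$R=2\sqrt L$ gives
\[
\|(1-\chi_{\Sigma_R})\psi\|\le2e^{-L}/\delta=1/4.
\]
Also $\psi\in\Ran S_j\subset Q_j$, and Jensen's inequality for the spectral measure of $H_j$ in the
state $\psi$ gives
\[
\exp(h_j[\psi])\le\|e^{H_j/2}\psi\|^2\le\|(S_1-S_2)f\|^2\le e^{2L}.
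\]
So $\|\nabla_A\psi\|^2\le4L$ by \eqref{e-lower}. The set $\Sigma_R$ lies in a cube of side
$D+4\sqrt L$. Applying Lemma~\ref{l-count} to any finite orthonormal family in $\Ran P_j$, we get
\[
\rank P_j\le4\big(D+4\sqrt L\big)^d(4L)^{d/2}=4\big(2D\sqrt L+8L\big)^d\le4(D^2+9L)^d.
\]

By \eqref{e-split}, $V_\eff$ is within distance $2\delta=16e^{-L}$ of the operator
$P_1T_1+(P_2T_2)^*$, whose rank is at most $(8D^2+72L)^d$. In particular $V_\eff$ is compact.
Given $n$, choose $L=(n^{1/d}-8D^2)/80$. If $L>0$, this rank is less than $n$, and so
$\mu_n\le16e^{-L}$. If $L\le0$, the same bound holds because $\mu_n\le1$. Restoring the factor $e^b$
gives \eqref{e-sv}.
\end{proof}

The proof also covers the hard obstacle of Remark~i), with $e^{-tH_2}$ set equal to zero on
$L^2(\Omega\cap\Sigma)$. In that case $h_2$ is a restriction of $h_1$. Property \eqref{e-local}
persists because, for $g\in C_c^\infty(\Omega)$, the functions $(\phi-\epsilon)_+\,g$ have compact
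support in $\Omega\setminus\Sigma$ and converge to $\phi g$ in form norm as $\epsilon\downarrow0$.
In Lemma~\ref{l-tail} we now have $w(0)=\chi_\Sigma f$, so again $y(0)=0$. Nothing else changes.

\subsection{From singular values to the SSF}
\begin{proof}[Proof of Theorem \ref{t-ssf}]
Let $z\ge0$. Split the eigenfunction expansion of $V_\eff$ into the $\lfloor z^d\rfloor$ terms of
largest modulus and the rest. By additivity and \eqref{e-krein},
$\eta(\cdot\,;e^{-H_2},e^{-H_1})$ is the sum of a function bounded by $z^d$ and a function with
$L^1$ norm at most $\sum_{n>z^d}\mu_n\le K_1e^{-cz/2}$. The substitution $x=e^{-\lambda}$ yields
\begin{equation}\label{e-excess}
\int_{-\infty}^E\big(|\xi(\lambda)|-z^d\big)_+\,d\lambda\le K_1e^Ee^{-cz/2}.
\end{equation}
For i), note that $F_t(x)=\int_0^\infty(x-z^d)_+\,te^{tz}\,dz$. Integrating \eqref{e-excess} against
$te^{tz}\,dz$ gives the bound $K_1e^E\,t/(c/2-t)\le K_1e^E$. For ii), \eqref{e-excess} implies
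\[
\int|f\xi|\le z^d\|f\|_1+K_1e^Ee^{-cz/2}\|f\|_\infty,
\]
and we take $z=(2/c)\log(1+\|f\|_\infty)$.
\end{proof}

\section{Derivation of the Wegner estimate}\label{s-we}

\subsection{Averaging against singular distributions}
The next statement is a version of \cite[Lemma~6]{HKNSV} without a differentiability assumption.

\begin{lem}\label{l-avg}
Let $\varphi$ be non-decreasing on $[a,\infty)$, with $\varphi\le\varphi(a)+B$. Then for $\delta>0$,
\[
\int[\varphi(x+\delta)-\varphi(x)]\,d\nu(x)\le B\,s(\nu,\delta/2).
\]
\end{lem}

\begin{proof}
By Fubini's theorem, the left side equals $\int\nu(I_y)\,dy$, where
$I_y=\{x\ge a\mid\varphi(x)\le y<\varphi(x+\delta)\}$. By monotonicity, $I_y$ is an interval of
length at most $\delta$. It is empty unless $\varphi(a)\le y<\varphi(a)+B$.
\end{proof}

\subsection{Proof of Theorem \ref{t-we}}
Choose a smooth $\rho$ with $0\le\rho'\le1/\varepsilon$ which equals $-1$ on
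$(-\infty,E+\varepsilon]$ and $0$ on $[E+3\varepsilon,\infty)$. Then
\[
\chi_{[E-\varepsilon,E+\varepsilon]}(x)\le\rho(x+4\varepsilon)-\rho(x).
\]
A single $b$ in \eqref{e-form} serves for all $\omega\in[a,\infty)^{\ZZ^d}$. By \eqref{e-lower} and
Lemma~\ref{l-count} with $M=\Lambda_l$, the spectrum of $H_\omega^l$ is discrete, so
$\Phi(\omega)=\Tr\rho(H_\omega^l)$ is finite. By the min-max principle, $\Phi$ is non-decreasing in
each coordinate.

Let $k_1,\dots,k_N$ be the lattice sites whose unit cubes meet $\Lambda_l$, so that
$N\le3^d|\Lambda_l|$. Put $\delta=4\varepsilon/\kappa$, and let $\omega^m$ be obtained from $\omega$
by adding $\delta$ at the sites $k_1,\dots,k_m$. Since
$\delta\sum_mu(\cdot-k_m)\ge4\varepsilon$ on $\Lambda_l$, the min-max principle gives
\begin{equation}\label{e-tele}
\Tr\chi_{[E-\varepsilon,E+\varepsilon]}(H_\omega^l)\le\Phi(\omega^N)-\Phi(\omega)
=\sum_{m=1}^N\big[\Phi(\omega^m)-\Phi(\omega^{m-1})\big].
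\end{equation}

Fix $m$ and all couplings except $\omega_{k_m}$. Let $\varphi(x)$ be the value of $\Phi$ at
$\omega^{m-1}$ with the coordinate $k_m$ replaced by $x\ge a$. The $m$th term of \eqref{e-tele} is
then $\varphi(\omega_{k_m}+\delta)-\varphi(\omega_{k_m})$. Apply \eqref{e-trace} and
Theorem~\ref{t-ssf}.ii) to the perturbation $(x-a)u(\cdot-k_m)$, with $f=\rho'$. This gives
\[
\varphi(x)-\varphi(a)\le B:=K_1e^{E_0+2}+K_2\{\log(1+1/\varepsilon)\}^d,
\]
uniformly in $x$, $m$, $l$ and the other couplings. By independence and Lemma~\ref{l-avg}, the
expectation of \eqref{e-tele} is at most
\[
NB\,s(\nu,2\varepsilon/\kappa)\le3^d\lceil2/\kappa\rceil\,B\,s(\nu,\varepsilon)\,|\Lambda_l|.
\]
For $\varepsilon\le1/2$, $B$ is at most a constant multiple of $(\log\frac1\varepsilon)^d$, which
proves the theorem.\qed

\end{document}
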